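# Exact results on the active phase of the stochastic Floquet-East model: a solvable point and a space-time crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic Floquet-East model is known to have a first-order large deviation transition between an inactive and an active phase. We prove that this is not its only transition. For every flip probability $0<p<1$, trajectories biased to sufficiently high activity form a space-time crystal, in which the spins oscillate with three times the period of the circuit. At the weaker bias $s_*=\log[p/(2-p)]$ the tilted circuit is stochastic in the space direction. This gives the exact value $2\log(2-p)$ of the scaled cumulant generating function, and allows us to show that an interval around $s_*$ belongs to an analytic phase without crystalline order. A second transition therefore takes place inside the active regime. It merges with the first one in the deterministic limit and moves to $s=-\infty$ in the Trotter limit. We also find the exact jump of the activity at the first transition.

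## I. Introduction

In Ref. [1] De Fazio, Garrahan and Klobas introduced the stochastic Floquet-East model, a noisy version of the deterministic circuit of Ref. [2] with the kinetic constraint of the East model of glasses [3]. Their main result is that trajectories weighted by $e^{-sK}$, where $K$ is the number of spin flips, undergo a first-order transition between an active and an inactive phase. This mirrors the behaviour of the continuous-time East model [4,5]. More recently, Cech et al. [6] showed that for a closely related observable the transition of the circuit lies at $s=0$, and followed it numerically into a regime of monitored quantum dynamics.

These results concern the suppression of activity. Much less is known for $s<0$, where activity is enhanced and the circuit has been described as having a single active phase. In other systems a bias can produce order in time. Examples are the most active trajectories of the Rule 54 automaton, whose bulk is deterministic [7], and the travelling waves of the weakly asymmetric exclusion process [8,9]. It is thus natural to ask whether the active regime of the Floquet-East model is really one phase. We prove that it is not.

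For every $0<p<1$ we: (i) determine the jump of the activity at $s=0$; (ii) compute the cumulant generating function exactly at a point $s_*<0$, and prove analyticity and absence of crystalline order around it; (iii) prove long-range order of period three at stronger bias, so that there is a second transition; and (iv) locate this transition closely enough to follow it in the deterministic and Trotter limits. To our knowledge, neither the solvable point nor the crystal has been reported before.

Our methods build on established ideas. The solvable point is a disorder point, at which a lattice model reduces to a probabilistic cellular automaton [10]. We study that automaton in the Fourier basis, as was done for noisy XOR automata in Ref. [11]. The proof of order uses contours [12] and Dobrushin's device of shifting their interiors [13].

Section II fixes the notation. In Sec. III we state the results precisely and treat the transition at $s=0$. The solvable point is studied in Sec. IV and the crystal in Sec. V. Section VI combines the two, and Sec. VII concludes.

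## II. Stochastic Floquet-East model

We consider a chain of binary spins started from the uniform distribution, which is stationary. Odd and even sites are updated in alternate half-steps, and two half-steps make one period of the circuit. In an update a spin flips with probability $p$ if its right neighbour is 1, and does not change if that neighbour is 0. We fix $0<p<1$ and work on the infinite chain. Since information travels at finite speed, this is equivalent to the large ring of Ref. [1].

Let $g=(x,\tau)\in\mathbb Z^2$ label the gate that updates site $x$ at half-step $2\tau+x$, and let $n_g$ be the value of that site just before the gate acts. Sets of fixed $x$ are *columns* and sets of fixed $\tau$ are *rows*. With $e_1=(1,0)$ and $e_2=(0,1)$, the gate has input $i=n_g$, output $o=n_{g+e_2}$ and control $c=n_{g+e_1}$. These three spins form the *triangle* $g$. Every spin belongs to three triangles, once in each role. We set $k_g=1$ if $i\ne o$, and $k_g=0$ otherwise.

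Attaching a factor $e^{-s}$ to each flip, and writing

$$u=1-p,\qquad w=pe^{-s},\tag{1}$$

we obtain the gate weights $W(i,o;c)$ in the table below. Its last line, in which $z=w^{-2/3}$, is used in Sec. V.

| $ioc$ | 110 | 101, 011 | 000 | 111 | 001 | 010, 100 |
|---|---|---|---|---|---|---|
| $W$ | $1$ | $w$ | $1$ | $u$ | $u$ | $0$ |
| $\widetilde W$ | $1$ | $1$ | $z$ | $uz$ | $uz^2$ | $0$ |

We use two shapes of space-time regions,

$$\Lambda_{l,t}=\{(x,\tau):1\le x\le 2l,\ 1\le 2\tau+x\le 2t\},\qquad Q_N=\{0,\dots,N-1\}^2 .\tag{2}$$

The first is the $l\times t$ box of Ref. [1] and contains $2lt$ gates. For any set of gates $\Lambda$, we denote by $V(\Lambda)$ the set of spins in its triangles.

## III. Dynamical large deviations

Besides the activity we need its Fourier component of period three. With $\omega=e^{2\pi \mathrm i/3}$, let

$$K(\Lambda)=\sum_{g\in\Lambda}k_g,\qquad M(\Lambda)=\sum_{g\in\Lambda}\omega^{x-\tau}k_g .\tag{3}$$

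For real $s$ and $h=h_1+\mathrm ih_2$, the generating functions are

$$Z_{l,t}(p,s,h)=\mathbb E\,e^{-sK(\Lambda_{l,t})+\operatorname{Re}[\bar hM(\Lambda_{l,t})]},\qquad F(p,s,h)=\lim_{l,t\to\infty}\frac{\log Z_{l,t}}{lt}.\tag{4}$$

The field $h$ replaces $s$ in gate $g$ by $s_g=s-\operatorname{Re}(\bar h\omega^{x-\tau})$. The function studied in Ref. [1] is $F(p,s)=F(p,s,0)$.

We write $\langle\cdot\rangle_s$ for averages in the tilted ensemble with $h=0$. An overline denotes an average over all positions of an observable inside $\Lambda_{l,t}$. The crystalline order parameter is

$$m(p,s)=\limsup_{R\to\infty}\,\limsup_{l,t\to\infty}\ \frac{\overline{\langle|M(v+Q_R)|\rangle_s}}{R^2}.\tag{5}$$

Finally, define

$$s_*=\log\frac{p}{2-p},\qquad s_1=\log\frac{p}{1+C\sqrt{1-p}},\tag{6}$$

where $C>1$ is an absolute constant fixed in Sec. V. We prove that the limit (4) exists and that the following holds for every $0<p<1$.

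**(A)** $F(p,s)=0$ for $s\ge0$, and its left derivative at $s=0$ equals $-p$.

**(B)** $F(p,s_*)=2\log(2-p)$. There is a $\delta=\delta(p)>0$ such that $F(p,s,h)$ is real analytic for $|s-s_*|,|h|<\delta$, and $m(p,s)=0$ for $|s-s_*|<\delta$.

**(C)** For $s\le s_1$ we have $m(p,s)\ge 3/10$, and $F(p,s,h)\ge F(p,s)+3|h|/10$ for all $h$. Moreover, for every displacement $d=(d_1,d_2)$,

$$\limsup_{l,t\to\infty}\Big|\overline{\langle k_gk_{g+d}\rangle_s}-G(d)\Big|\le\frac1{100},\qquad G(d)=\begin{cases}2/3,& d_1\equiv d_2 \pmod 3,\\ 1/3,&\text{otherwise.}\end{cases}\tag{7}$$

Taking $d=(0,\tau)$ in (7) shows that the autocorrelation of the activity oscillates with period three and does not decay.

Below, constants implied in $O(l+t)$ may depend on $p,s,h$ and on any length that is kept fixed as $l,t\to\infty$.

### A. Thermodynamic limit

Let $W_g$ be the weight of triangle $g$ at field $s_g$, and introduce the partition sum with free boundaries,

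$$\Xi(\Lambda)=\sum_{n\in\{0,1\}^{V(\Lambda)}}\ \prod_{g\in\Lambda}W_g(n).\tag{8}$$

The sites to the right of the box evolve independently of those inside. The tilted distribution on $V(\Lambda_{l,t})$ is therefore

$$\mathbb P(n)=\frac{2^{-2l}\,\pi(\xi)}{Z_{l,t}}\prod_{g\in\Lambda_{l,t}}W_g(n),\tag{9}$$

where $\xi$ is the history of site $2l+1$ and $\pi$ is its unbiased law. Any history can be realised by keeping site $2l+2$ in the state 1, so $\frac14[p(1-p)^2]^t\le\pi(\xi)\le1$. Hence $Z_{l,t}=e^{O(l+t)}\,\Xi(\Lambda_{l,t})$.

For disjoint sets of gates, dropping the condition that shared spins agree gives

$$\Xi(\Lambda\cup\Lambda')\le\Xi(\Lambda)\,\Xi(\Lambda').\tag{10}$$

The all-zero trajectory gives $\Xi\ge1$. Thus $0\le\log\Xi(\Lambda)\le\text{const}\cdot|\Lambda|$.

Call a *tile* any translate of $\Lambda_{l,t}$ or $Q_N$ whose sizes are multiples of three. The plane can be partitioned into copies of a tile that all see the same fields $s_g$. These copies fill a large box or square up to a boundary layer. Conversely, any box or square becomes a tile when a boundary layer is added. By (10), these two facts bound the upper and lower limits, and for both shapes

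$$\lim\frac{\log\Xi(\Lambda)}{|\Lambda|}=\inf_{\text{tiles }\Lambda}\frac{\log\Xi(\Lambda)}{|\Lambda|}=:f(s,h),\qquad F=2f .\tag{11}$$

A translation by $e_1$ multiplies $M$ by $\omega$, so $f(s,\omega h)=f(s,h)$.

### B. Order parameter and cusp of the generating function

Long-range order forces a cusp at $h=0$:

$$F(p,s,h)\ge F(p,s,0)+m(p,s)\,|h| .\tag{12}$$

To see this, partition the plane into translates of $Q_R$, and let $Q^{(1)},Q^{(2)},\dots$ be those inside $\Lambda_{l,t}$. Every complex number $M$ satisfies $|h||M|/2\le\max_{j=0,1,2}\operatorname{Re}(\bar h\omega^{-j}M)$. Equations (9) and (10) then give

$$\Big\langle e^{\frac{|h|}2\sum_\alpha|M(Q^{(\alpha)})|}\Big\rangle_s\le\frac{e^{O(l+t)}}{\Xi(\Lambda_{l,t};s,0)}\prod_\alpha\sum_{j=0}^2\Xi(Q_R;s,\omega^jh).\tag{13}$$

We apply Jensen's inequality to the left-hand side and average over the $R^2$ possible partitions. Letting first $l,t\to\infty$ and then $R\to\infty$ yields $m|h|/2\le f(s,h)-f(s,0)$, which is (12).

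### C. Behaviour around $s\approx0$

For $s\ge0$ we have $Z_{l,t}\le1$ and $\Xi\ge1$, so $F=0$. For $s<0$, Jensen's inequality gives $F\ge p|s|$, since each unbiased gate flips with probability $p/2$. These two arguments are standard [4–6]. They show that the Taylor series of Ref. [1], which is derived for finite boxes, does not extend to a two-sided expansion of $F$. To prove (A) we need the matching upper bound on the slope.

Fix the bottom row and the right column of $V(Q_N)$, and call them the boundary data $\beta$. The unbiased dynamics generates the remaining spins, with expectation $\mathbb E_\beta$. Cut a large square into copies of $Q_N$ and sum over their outputs, taking the top row of copies first and going from left to right. Each copy contributes at most $\max_\beta\mathbb E_\beta e^{-sK(Q_N)}$. Therefore, for every $N$,

$$\limsup_{s\uparrow0}\frac{f(s,0)}{|s|}\le\frac{\max_\beta\mathbb E_\beta K(Q_N)}{N^2}=\frac{p}{N^2}\max_\beta\sum_{g\in Q_N}\mathbb E_\beta\, n_{g+e_1}.\tag{14}$$

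Shift the maximising laws by a uniformly chosen vector in $Q_N$, and let $\nu$ be a weak limit point as $N\to\infty$. It is enough to show that $\nu(n_g=1)\le1/2$.

The measure $\nu$ is translation invariant and inherits the update rule. That is, given all columns to the right of $x$ and the earlier spins of column $x$, the gate $g=(x,\tau)$ flips with probability $p\,n_{g+e_1}$. Let $E_x$ be the event that column $x$ is not identically zero. By Poincaré recurrence, on $E_{x+1}$ column $x+1$ almost surely contains infinitely many ones in the past. Each of them multiplies the conditional mean of $(-1)^{n_g}$ by $1-2p$. On $E_{x+1}$, the spins of column $x$ therefore have conditional mean $1/2$, and they flip almost surely.

It follows that $E_{x+1}\subset E_x$ up to a null set. The two events have the same probability, so they coincide almost surely. Hence $\nu(n_g=1)=\nu(E_x)/2\le1/2$, which proves (A).

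### D. Coarse-graining

The proofs of (B) and (C) share one counting estimate. Divide $\mathbb Z^2$ into $r\times r$ *blocks*, with $r\ge4$. Two blocks are adjacent if they share a side or a corner. For a set of blocks $\gamma$, let $|\gamma|$ be their number. Since each block has eight neighbours, at most $(8e)^k\le22^k$ connected sets of $k$ blocks contain a given block. We fix the absolute constants

$$a=10^{-4},\qquad\lambda=(3^8e/a)^{49}.\tag{15}$$

Suppose that a set $S$ of *sources* and a set $\mathcal N$ of *particles* have the following property.

$(\ast)$ For every block of $\gamma$, the $7\times7$ array of blocks centred on it contains a source or at least $r/3$ particles.

Suppose also that $\rho,\varepsilon>0$ satisfy

$$\rho^{r/3}\le1/\lambda,\qquad\lambda\varepsilon r^2\le1.\tag{16}$$

At least $|\gamma|/49$ of the arrays in $(\ast)$ can be chosen disjoint, and each of them contributes a factor at most $1/\lambda$ to $\lambda^{-|S|}\rho^{|\mathcal N|}$. Also, $\gamma$ contains $r^2|\gamma|$ points. Hence

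$$\varepsilon^{|S|}\rho^{|\mathcal N|}\le\lambda^{-|\gamma|/49}(\lambda\varepsilon)^{|S|},\qquad\sum_{S\subset\gamma}(\lambda\varepsilon)^{|S|}\le e^{|\gamma|}.\tag{17}$$

## IV. Solvable point in the active phase

### A. Evolution in space

At $s=s_*$ we have $w=1+u$. The weights then sum over the control to $1+u$, whatever the input and output. We can thus write $W=(1+u)P(c|i,o)$, where $P$ is a transition probability. It sets $c=1$ with probability

$$q=\frac{u}{1+u}<\frac12,$$

and sets $c=i+o \bmod 2$ otherwise. Read from left to right, the tilted circuit is an XOR automaton with a noise that only produces ones.

Summing over the controls of $Q_N$ from right to left leaves the $2N$ spins of the left column and the top row of $V(Q_N)$. Hence

$$\Xi(Q_N)=2^{2N}(2-p)^{N^2},\qquad F(p,s_*)=2\log(2-p).\tag{18}$$

### B. Expansion around $s\approx s_*$

We now allow arbitrary complex deviations $\theta_g=s_g-s_*$, and set $\varepsilon_g=\tanh(\theta_g/2)$. With $\chi_g=(-1)^{n_g}$ and $\sigma_g=\chi_g\chi_{g+e_2}$, the weight reads

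$$W_g=\frac{1+u}{2}\cdot\frac{1+e^{-\theta_g}}2\,(1+\varepsilon_g\sigma_g)\Big[1-q\chi_{g+e_1}+(1-q)\chi_{g+e_1}\sigma_g\Big].\tag{19}$$

Therefore

$$\Xi(Q_N)=2^{2N}(1+u)^{N^2}\,\mathcal P_N\prod_{g\in Q_N}\frac{1+e^{-\theta_g}}2,\tag{20}$$

where $\mathcal P_N$ is the uniform average over all spins of the product of the last two factors of (19).

Expand this product. Let $S$ be the set of gates at which we choose $\varepsilon_g\sigma_g$. Let $A$ be the set at which we choose a term containing $\chi_{g+e_1}$, and $B\subset A$ the set at which we choose the last term. The average vanishes unless every $\chi_g$ occurs an even number of times, that is, unless

$$A+e_1=X\,\triangle\,(X+e_2),\qquad X=B\,\triangle\,S,\tag{21}$$

where $\triangle$ is the symmetric difference. This determines $A$. The condition $A\subset Q_N$ means that $X$ lies in $Q_N^\circ$, the square without its left column and top row. Thus

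$$\mathcal P_N=\sum_{S,B\subset Q_N}\mathbb 1[B\subset A,\ X\subset Q_N^\circ]\;(-q)^{|A\setminus B|}(1-q)^{|B|}\prod_{g\in S}\varepsilon_g .\tag{22}$$

Taking absolute values here gives no decay, because $q+(1-q)=1$. Decay appears once we sum over the odd columns of $B$. Take $N$ even, and let $\phi(S,B^{\rm e})$ be the result of that partial sum, where $B^{\rm e}$ is the part of $B$ in even columns.

Denote the sections in column $x$ by $A_x,B_x,S_x$. For odd $x$, the set $A_x$ is fixed by $S$ and $B^{\rm e}$. Apart from $\prod_{g\in S}\varepsilon_g$ and the restrictions on $X$ in even columns, $\phi$ is the product over odd $x$ of

$$T_x=\sum_{\substack{B_x\subset A_x\\ N-1\notin B_x\triangle S_x}}(-q)^{|A_x\setminus B_x|}(1-q)^{|B_x|}\ \mathbb 1[B_{x-1}\subset A_{x-1}]\,(-q)^{|A_{x-1}\setminus B_{x-1}|}(1-q)^{|B_{x-1}|}.$$

Here $A_{x-1}$ depends on $B_x$ through (21). Let $\mathcal N_x=A_x\setminus\{N-1\}$. We claim that

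$$\sum_{B_{x-1}}|T_x|\le\rho^{|\mathcal N_x|},\qquad\rho=(1-2q^3)^{1/2}<1 .\tag{23}$$

To prove this, let $H\subset\mathbb Z$ contain each point independently with probability $q$. The factor of $T_x$ that belongs to column $x-1$ equals

$$\mathbb E_H\Big[(-1)^{|A_{x-1}\cap H|}\,\mathbb 1[A_{x-1}\setminus H=B_{x-1}]\Big].$$

Fix $H$, and let $J$ be the set of $\tau\in\mathcal N_x$ for which both $\tau$ and $\tau+1$ lie in $H$. Adding such a $\tau$ to $B_x$, or removing it, changes $A_{x-1}$ only at these two points. Neither $A_{x-1}\setminus H$ nor the parity of $|A_{x-1}\cap H|$ is affected. The sum over $B_x\cap J$ therefore gives a factor $(1-2q)^{|J|}$. The absolute values of the remaining weights sum to at most one, so

$$\sum_{B_{x-1}}|T_x|\le\mathbb E_H(1-2q)^{|J|}.$$

At least half of the points of $\mathcal N_x$ have the same parity. Their memberships of $J$ are independent events of probability $q^2$, and each contributes $1-q^2+q^2(1-2q)=1-2q^3$. This proves (23).

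Let $\mathcal N$ be the union of the sets $\mathcal N_x$ over the odd columns, and suppose that all $|\varepsilon_g|\le\varepsilon$. Summing over $B_0,B_2,\dots$ in this order, we obtain for every $S$

$$\sum_{B^{\rm e}}|\phi(S,B^{\rm e})|\,\rho^{-|\mathcal N|}\le\varepsilon^{|S|}.\tag{24}$$

### C. Analyticity and absence of order

Choose $r$, and then $\varepsilon$, so that (16) holds. Mark the blocks that meet $S\cup B^{\rm e}$. For a connected set of blocks $\gamma$, let $\zeta(\gamma)$ be the sum of $\phi(S,B^{\rm e})$ over the pairs whose set of marked blocks is exactly $\gamma$.

In a non-zero term of (22), every point of $A$ and $B$ lies within distance two of $S\cup B^{\rm e}$. Since $r\ge4$, the function $\phi$ factorises over the connected components of the marked set. Consequently $\mathcal P_N$ is the partition sum of a gas of polymers $\gamma$ with weights $\zeta(\gamma)$, in which polymers may neither overlap nor be adjacent.

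We next verify $(\ast)$, with sources $S$ and particles $\mathcal N$. Consider a non-zero term of (22) and a point $g\in B\setminus S$. Then $g\in A\cap X$. By (21), one of the points $g+e_1$ and $g+e_1-e_2$ lies in $X$, and hence either in $S$ or again in $B\setminus S$. Repeating this step $r$ times, we either meet a source or find points of $A\cap X$ in $r+1$ consecutive columns. In the second case at least $r/2$ of these points are particles, because $X$ avoids the top row. This gives $(\ast)$ for every marked block. Equations (17) and (24) now yield

$$|\zeta(\gamma)|\le\big(e\lambda^{-1/49}\big)^{|\gamma|}\le a^{|\gamma|}.\tag{25}$$

We use the theorem of Kotecký and Preiss [14] in the following form. Suppose that $\sum_{\gamma'}|\zeta(\gamma')|e^{|\gamma'|}\le|\gamma|$ for every $\gamma$, where the sum is over polymers incompatible with $\gamma$. Then the partition sum is non-zero, and its logarithm has a convergent cluster expansion in which the clusters incompatible with $\gamma$ contribute at most $|\gamma|$ in absolute value. In our case the sum is at most $9|\gamma|\sum_{k\ge1}(22ea)^k<|\gamma|$. Applying the conclusion to single blocks shows that $\log\mathcal P_N$ is analytic for $|\varepsilon_g|<\varepsilon$, with $|\log\mathcal P_N|\le N^2$.

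By (20), the functions $N^{-2}\log\Xi(Q_N)$ are therefore analytic and uniformly bounded in a fixed complex neighbourhood of $(s,h_1,h_2)=(s_*,0,0)$. They converge at real points by (11), so Vitali's theorem shows that their limit is analytic.

Finally, invariance under $h\to\omega h$ forces the gradient in $h$ to vanish at $h=0$. Thus $F(p,s,h)-F(p,s,0)=O(|h|^2)$, and (12) gives $m=0$. This completes the proof of (B).

## V. Space-time crystal

### A. Trajectories of maximal activity

In this section $h=0$ and $w>1$. The two lines of the table in Sec. II are related by

$$W(i,o;c)=w^{2/3}\,w^{(2c-i-o)/3}\,\widetilde W(i,o;c).\tag{26}$$

In the product over gates, the middle factor cancels for every spin that appears in all three roles. Equation (9) becomes

$$\mathbb P(n)\propto b(n)\prod_{g\in\Lambda_{l,t}}\widetilde W_g(n),\tag{27}$$

where $b(n)=e^{O(l+t)}$ depends only on spins at the edge of the box.

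There are three kinds of allowed triangle:

- *Perfect* triangles contain exactly one zero and have weight 1.
- *Empty* triangles, 000, have weight $z<1$.
- *Defects*, 111 and 001, have weight at most $uz$.

A triangle that is not a defect obeys $o=i+c \bmod 2$. All triangles are perfect in the three *crystals*

$$n^{(j)}_{(x,\tau)}=\begin{cases}0,&x-\tau\equiv j\pmod 3,\\1,&\text{otherwise,}\end{cases}\qquad j=0,1,2.\tag{28}$$

Each site then repeats the sequence $0,1,1$, and a shift by one period permutes the crystals cyclically. Their zeros are the close packings of the hard-hexagon model [15]. In a crystal $|M(Q_R)|/R^2\to1/3$, and the mean of $k_gk_{g+d}$ over three horizontally consecutive gates $g$ is $G(d)$.

Departures from a crystal cannot start without a defect. To make this precise, call $(n_v,n_{v+e_1},n_{v+2e_1})$ the *window* at $v$, and call it *regular* if it contains exactly one zero. An irregular window at $v$ has two consequences.

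(a) Either one of the three triangles that produce it is a defect, or one of the windows at $v-e_2$ and $v-e_2+e_1$ is irregular. Otherwise the four spins below would read $y_1y_2y_3y_1$, with exactly one zero among $y_1,y_2,y_3$. The window would then be $y_3y_1y_2$, which is regular.

(b) Some triangle in $v+\{0,1,2\}^2$ is not perfect. Indeed, two neighbouring zeros in a row belong to a common triangle, which settles the windows 000, 001 and 100. Perfect triangles turn 111 into two neighbouring zeros in the next row, and turn 010 into 111.

We now choose the block size so that (16) holds with $\rho=z$ and $\varepsilon=uz$. Take

$$r=\max\Big\{4,\Big\lceil\frac{9\log\lambda}{2\log w}\Big\rceil\Big\}.$$

The first condition in (16) holds by construction. If $w\ge\lambda^3$, then $r=4$ and $\lambda uzr^2\le16/\lambda\le1$. If $1<w<\lambda^3$, then $r\le C'/(w-1)$ for an absolute constant $C'\ge1$, and the second condition holds provided that $w-1\ge C'\sqrt{\lambda u}$. We set $C=C'\sqrt\lambda$ in (6), so that (16) holds for all $s\le s_1$.

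### B. Probability of a contour

A block belongs to the *bulk* if the $9\times9$ array centred on it lies inside $\Lambda_{l,t}$. All other blocks of the plane form the *frame*, which is connected. A bulk block is *ordered*, with label $j$, if $n=n^{(j)}$ on the $3\times3$ array centred on it. If there is no such $j$, it is *disordered*. Adjacent ordered blocks have the same label. A *contour* is a connected component of the disordered blocks. It is *outer* if it is adjacent to the frame, and *inner* otherwise.

We need one topological fact [16]. If $\gamma$ is connected and $D$ is a component of its complement, then the blocks of $D$ adjacent to $\gamma$ form a connected set. Suppose instead that they split into mutually non-adjacent parts $U$ and $U'$. A cycle going from $U$ to $U'$ within $D$, and back within $\gamma$, would contain exactly one edge between $U$ and $\gamma$. This is impossible, since every 3-cycle contains an even number of such edges and every cycle is a sum of 3-cycles modulo two.

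Let $\gamma$ be an inner contour. By this fact, each component $D$ of its complement has a well-defined label $j(D)$ along $\gamma$, which can be read from the spins in $\gamma$. The component that contains the frame is the *exterior*.

We first check that $(\ast)$ holds when the sources are the defects in $\gamma$ and the particles are the empty triangles in $\gamma$. If a $3\times3$ array of blocks contains no defect and no irregular window, each of its rows is a row of a crystal. Consecutive rows are consistent, so the central block is ordered. The array around a disordered block must therefore contain a defect or an irregular window.

In the second case we apply (a) $r$ times, and (b) to each window found. We obtain either a defect or at least $r/3$ distinct empty triangles, all within the $7\times7$ array. Each window or triangle met in this process makes its own block disordered, and lies within distance two of an earlier one. They all belong to $\gamma$, which proves $(\ast)$.

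The spins in $\gamma$ are determined, row by row, by the labels $j(D)$ and the positions of the defects. There are at most $8|\gamma|$ components $D$. Summing over all possible configurations of the contour and using (17), we find

$$\Phi(\gamma):=\sum_{n|_\gamma}\ \prod_{g\in\gamma}\widetilde W_g\le3^{8|\gamma|}\lambda^{-|\gamma|/49}e^{|\gamma|}=a^{|\gamma|}.\tag{29}$$

We now erase the contour. Leave the exterior unchanged and fill $\gamma$ with the crystal of the exterior. In each other component $D$, shift the configuration by $0$ or $\pm e_2$, so that the crystal $j(D)$ turns into that of the exterior.

All deviations from the crystal $j(D)$ lie at distance at least $r$ from $\gamma$, so they remain inside $D$. The map therefore removes exactly the factor $\prod_{g\in\gamma}\widetilde W_g$ from (27), and it leaves $b(n)$ unchanged. It is also one-to-one once $n|_\gamma$ is given. Hence

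$$\mathbb P(\gamma\text{ is an inner contour})\le\Phi(\gamma)\le a^{|\gamma|}.\tag{30}$$

The union $\Gamma$ of the outer contours is treated in the same way. We fill the frame and $\Gamma$ with $n^{(0)}$, and shift every component of their complement to match. This differs from the previous argument in four respects:

1. The factor $b(n)$ changes by $e^{O(l+t)}$.
2. The spins of $V(\Lambda_{l,t})$ in or next to the frame, and the labels of the components touching it, must be recorded. This gives $e^{O(l+t)}$ choices.
3. The weights of triangles in the frame are bounded by one.
4. Property $(\ast)$ is used only for blocks whose $7\times7$ array lies in the bulk. This omits $O(l+t)$ blocks.

It follows that $\mathbb P(\Gamma=\gamma)\le e^{O(l+t)}a^{|\gamma|}$. Each component of $\Gamma$ contains one of the $O(l+t)$ bulk blocks adjacent to the frame. Therefore

$$\langle2^{|\Gamma|}\rangle_s\le e^{O(l+t)}\Big[1+\sum_{k\ge1}(44a)^k\Big]^{O(l+t)},\qquad\text{and so}\qquad\langle|\Gamma|\rangle_s=O(l+t).\tag{31}$$

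### C. Long-range order

Say that two points are *in phase* if their blocks are ordered and have the same label. Fix $d$, and join the blocks of $v$ and $v+d$ by a shortest path of blocks. Suppose that this path avoids the frame and $\Gamma$, and that both of its ends lie in the exterior of every inner contour. Whenever the path enters a contour from its exterior, it leaves that contour for the last time into the exterior again, where the label is the same. The two points are then in phase.

By (31), the probability that the path meets the frame or $\Gamma$, averaged over $v$, tends to zero as $l,t\to\infty$. An inner contour of $k$ blocks that contains or encloses a given block must meet one of the first $k$ blocks on the horizontal half-line starting there. There are thus at most $k\,22^k$ such contours. Using (30), we obtain for every $d$

$$\limsup_{l,t\to\infty}\overline{\mathbb P(v\text{ and }v+d\text{ are not in phase})}\le2\sum_{k\ge1}k(22a)^k<\frac1{100}.\tag{32}$$

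Equation (7) follows on averaging over three horizontally consecutive gates. Moreover, $M(v+Q_R)$ differs from its value in a crystal by at most the number of points of $v+Q_R$ that are not in phase with $v$. Hence $m\ge\frac13-\frac1{100}>\frac3{10}$. Together with (12), this proves (C).

## VI. Second phase transition

Define $s_c(p)=\sup\{s\le s_*:m(p,s)>0\}$. By (B) and (C), $s_1\le s_c\le s_*-\delta$, and so

$$2-p<pe^{-s_c}\le1+C\sqrt{1-p}.\tag{33}$$

The order parameter vanishes on $(s_c,s_*]$, but not in any neighbourhood of $s_c$. It is therefore singular at $s_c<0$. For every $0<p<1$, the model thus has at least three phases: an inactive phase, an active phase without crystalline order, and a crystal.

### A. Deterministic limit

As $p\to1$, Eq. (33) gives $2(1-p)\le-s_c=O(\sqrt{1-p})$, so the two transitions merge at $s=0$. The same effect is visible in $F$. For $w\ge1$ the crystals have weight one in (26), and $\sum_o\widetilde W(i,o;c)\le1+u$. Hence

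$$\tfrac43\log w\le F(p,s)\le\tfrac43\log w+2\log(2-p).\tag{34}$$

At fixed $s<0$ we find $F\to-4s/3$ as $p\to1$, which corresponds to an activity of $2/3$ per gate. By (A), the activity per gate at $s=0^-$ is $p/2$, which tends to $1/2$. The limits $p\to1$ and $s\uparrow0$ do not commute.

### B. Trotter limit

The continuous-time East model with flip rate $\kappa$ is obtained by setting $p=\kappa\Delta$ and letting the time step $\Delta$ tend to zero. Equation (33) gives

$$s_c=\log(\kappa\Delta)+O(1).\tag{35}$$

The second transition is thus present for every non-zero time step, but it leaves any bounded range of $s$ in the limit. At strong bias, a Trotterised East model has a phase that is created by the discreteness of time.

## VII. Conclusions

We have shown that the active–inactive transition of Ref. [1] is only part of the dynamical phase diagram of the stochastic Floquet-East model. At that transition the activity per gate jumps from zero to exactly $p/2$. Further into the active regime there is an exactly solvable point, surrounded by an analytic phase without crystalline order. At stronger bias the trajectories spontaneously break time-translation symmetry and form a crystal of period three.

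Several questions remain open. We have identified the second transition through the order parameter and the cusp of $F(p,s,h)$ in $h$. We have not determined its order, shown that $F(p,s,0)$ is itself singular at $s_c$, or excluded further transitions in $(s_1,s_*-\delta)$ and $(s_*+\delta,0)$. The constant $C$ is very large and has not been optimised, and the two bounds on $s_c$ have different orders as $p\to1$. The relation to hard hexagons suggests three-state Potts behaviour wherever the transition is continuous, but this is a conjecture. It would also be interesting to know whether the crystal survives in the monitored quantum circuits of Ref. [6].
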